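\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\centerline{\Large\bf CHARMING PENGUINS WITHOUT ANNIHILATION}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Non-perturbative charm loops and weak annihilation enter $B\to K\pi$
decays in a single combination, so these decays cannot tell which of the two
supplies the penguin amplitude missing in factorization. We show that the loops
can be isolated in decays to a pseudoscalar and a vector meson. The sum of the
$K^*\pi$ and $K\rho$ penguin amplitudes has exotic quantum numbers, which no
quark bilinear can create. Annihilation drops out of it to all orders in
$\Lambda_{QCD}/m_b$, up to U-spin breaking and relative corrections of order
$1/N^2$, where $N$ is the number of colours. We extract this sum in closed form
from measured rates and asymmetries. In units of the tree amplitude, the
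absorptive part of the loops in this channel is $0.004\pm0.007\pm0.009$, against
$0.028\pm0.008$ in the combination open to annihilation and $0.045\pm0.006$ in
$B\to K\pi$. If charming penguins are universal and of leading twist, they
provide $(16\pm18)\%$ of the correction needed in $B\to K\pi$. The lifetime in
$B_s\to K^{*0}\bar K^0$ offers a test in which the selection rule needs no
flavour symmetry.
\end{abstract}

\section{Introduction}

Direct CP violation in charmless $B$ decays can be predicted only if the modulus
and the phase of the penguin amplitude are understood. Ciuchini, Franco,
Martinelli, Pierini and Silvestrini~\cite{strike} found that the factorized
amplitudes fall short of the $B\to K\pi$ rates. They removed the discrepancy with
one complex parameter $\tilde P_1$ of order $\Lambda_{QCD}/m_b$, and anticipated
large direct asymmetries. They also stressed that $\tilde P_1$ contains two
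different effects: non-perturbative charm loops, or charming
penguins~\cite{charming}, and annihilation through the penguin
operators~\cite{keum,bbns}.

The ambiguity has remained. The power counting of the charm loop has been
debated~\cite{bprs,duality}, and light-cone sum rules suggest that its
long-distance part is small~\cite{kmm}. The leading-power penguin amplitude is
now known at two loops and still needs a sizable correction~\cite{nnlo}. The data
have been fitted with charming penguins and no annihilation~\cite{wang}, with
annihilation and no charming penguins~\cite{bn,bobeth}, and with charming
penguins added to a model of annihilation~\cite{aleksan}. Fits based on flavour
symmetry, see ref.~\cite{fang} for a recent one, are sensitive only to the sum.
To our knowledge, the loop amplitude has not been determined from the data with
the annihilation amplitude left arbitrary. We give such a determination here.

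The closest earlier work concerns the relative sign of the two penguin amplitudes
in $B\to PV$ decays. Lipkin argued that they are equal and opposite if the decay
proceeds through a single quark--antiquark state~\cite{lipkin}, and flavour fits
support this relation~\cite{chiang}. The same sign appears in the
${\cal O}(\alpha_s)$ model of annihilation~\cite{bn}, where it has been used to
enhance both amplitudes at once~\cite{power}. We use this selection rule in the
opposite direction: the \emph{departure} from Lipkin's relation measures the
quark loops, with an accuracy controlled by $1/N^2$ and no heavy-quark expansion.
Our main conclusions are the following.

\subsubsection*{A channel closed to annihilation}

Let $P_+$ and $P_-$ be the penguin amplitudes of $\bar B^0\to K^{*-}\pi^+$ and
$\bar B^0\to K^-\rho^+$. We show that
\begin{equation}
P_++P_-=(\mbox{real factorized emission})+L_++L_- ,
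\label{eq:main}
\end{equation}
up to U-spin breaking in the annihilation amplitude and terms of order $1/N^2$
relative to $P_\pm$. The loop amplitudes $L_\pm$ contain the charming penguins,
together with the loops of the penguin operators and the dipole operator. We
assume nothing about their size, their phases, their flavour symmetry or their
dependence on the spectator quark.

\subsubsection*{Charming penguins from the data}

In units of the sum of the two tree amplitudes we find
\begin{align}
P_++P_-&:\quad (-0.008\pm0.004)+i\,(0.004\pm0.007),\nonumber\\
P_+-P_-&:\quad (-0.057\pm0.005)+i\,(0.028\pm0.008),
\label{eq:numbers}
\end{align}
where the errors are experimental. We estimate the corrections to
eq.~(\ref{eq:main}) and to the extraction at $\pm0.009$. The first line agrees
with perturbation theory. The enhancement and the large strong phase appear only
in the second line, to which annihilation can contribute. The $B\to\rho\pi$
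asymmetries show the same pattern.

\subsubsection*{Consequences for $B\to K\pi$}

Two pseudoscalars have no exotic channel, so a statement about $B\to K\pi$ itself
needs one more hypothesis. If the charming penguin is the same multiple of the
tree amplitude in the three decays, it accounts for $(16\pm18)\%$ of
$\tilde P_1$. Without this hypothesis, our result is that a large charming
penguin in $B\to PV$ must imitate the charge conjugation properties of
annihilation.

\section{Results}

With $\lambda_p=V_{pb}V_{ps}^*$, the effective Hamiltonian for $b\to s$ decays is
\begin{align}
{\cal H}=\frac{G_F}{\sqrt2}\Big\{&\lambda_u\sum_{i=1,2}C_i\,(Q_i^u-Q_i^c)
\nonumber\\
&-\lambda_t\Big[\sum_{i=1,2}C_iQ_i^c+\sum_{i=3}^{10}C_iQ_i+C_{8g}Q_{8g}\Big]\Big\}.
\end{align}
We write each four-quark operator as a product of colour-singlet bilinears:
\begin{align}
Q_1^p&=(\bar pb)_{V-A}(\bar sp)_{V-A}, &
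Q_2^p&=(\bar sb)_{V-A}(\bar pp)_{V-A},\nonumber\\
Q_4&=\sum_q(\bar qb)_{V-A}(\bar sq)_{V-A}, &
Q_3&=\sum_q(\bar sb)_{V-A}(\bar qq)_{V-A},\nonumber\\
Q_6&=-2\sum_q(\bar qb)_{S-P}(\bar sq)_{S+P}, &
Q_5&=\sum_q(\bar sb)_{V-A}(\bar qq)_{V+A}.
\label{eq:ops}
\end{align}
We label the $J=0$ final states by $f_+=K^{*-}\pi^+$ and $f_-=K^-\rho^+$, and
define
\begin{equation}
{\cal A}(\bar B^0\to f_\pm)=\lambda_uT_\pm-\lambda_tP_\pm .
\end{equation}
The amplitudes $T_\pm$ and $P_\pm$ are independent of the renormalization scale
and scheme.

The relative sign of the two states matters. For a pseudoscalar or a longitudinal
vector meson $M$ of flavour $q\bar q'$, we fix the phase by
\begin{equation}
\langle M(p)|\,\bar q\,n_\mu\gamma^\mu(1-\gamma_5)\,q'\,|0\rangle=f_M\,n\cdot p,
\qquad f_M>0,
\label{eq:phase}
\end{equation}
where $n$ is light-like and points opposite to $\vec p$. Let $F_\pm$ be the
factorized matrix elements of $G_FQ_1^u/\sqrt2$. They are proportional to
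$f_{K^*}f_+^{B\pi}$ and $f_KA_0^{B\rho}$, and are relatively real by time
reversal. We use the standard fact that the two form factors have the same sign
in this convention~\cite{bn}, and take $F_\pm>0$.

\subsubsection*{Wick contractions at large $N$}

We first show that
\begin{align}
T_\pm&=C_1F_\pm\,[1+{\cal O}(1/N^2)]+G_\pm,\label{eq:T}\\
P_\pm&=e_\pm F_\pm+k\,\langle f_\pm|\bar s\,i\gamma_5d|0\rangle+L_\pm+R_\pm .
\label{eq:P}
\end{align}
Here $e_\pm$ are real, $k$ does not depend on the final state, and $G_\pm$ are the
GIM penguins. In units of $F_\pm$, the first three terms of eq.~(\ref{eq:P}) are of
order $1/N$, while $R_\pm$ is of order $1/N^3$. The argument uses the usual
large-$N$ rules~\cite{largeN} and the classification of contractions of
ref.~\cite{bs}.

Consider the Wilson coefficients at fixed $g^2N$, starting from $C_1={\cal O}(1)$.
Exchange of a colour octet between two quark lines interchanges their colour
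indices at the price of one power of $1/N$. This generates $C_2$ and, through
the penguin diagram, $C_4$ and $C_6$. In $Q_3$ and $Q_5$ colour follows flavour,
so the $b\to s$ line and the $q$ line must exchange a colour singlet, which costs
a second power. Thus
\begin{equation}
C_{2,4,6}={\cal O}(1/N),\qquad C_{3,5}={\cal O}(1/N^2).
\label{eq:C}
\end{equation}

Now insert an operator in the correlation function of three mesons with flavours
$b\bar d$, $u\bar d$ and $s\bar u$. If two of its fields are contracted with each
other, we assign the diagram to $L_\pm$, or to $G_\pm$ for the $\lambda_u$ term.
The matrix element of $Q_{8g}$ also goes in $L_\pm$. These terms are kept exactly.

Otherwise all four fields end on the mesons. Flavour then leaves two
possibilities: $q=u$, which is emission, and $q=d$, which is annihilation. For
the operators on the left of eq.~(\ref{eq:ops}), each bilinear lies on its own
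closed quark line. For those on the right, both lie on the same line. Up to a
common normalization, the three kinds of diagram scale as follows:
\begin{center}
\begin{tabular}{ll}
two quark lines, not joined by gluons & $N^2$\\
one quark line & $N$\\
two quark lines, joined by gluons & $N^0$
\end{tabular}
\end{center}
The first kind sums to a product of two exact QCD matrix elements. The third is a
$1/N^2$ correction to that product. The second has a matrix element smaller by
$1/N$ and, by eq.~(\ref{eq:C}), a coefficient smaller by a further $1/N$: $C_2$
replaces $C_1$, and $C_{3,5}$ replace $C_{4,6}$. All non-factorized emission and
annihilation terms are therefore of relative order $1/N^2$. This gives
eq.~(\ref{eq:T}) and the order of $R_\pm$. No expansion in $\Lambda_{QCD}/m_b$ or
in $g^2N$ has been made.

The electroweak operators $Q_{10}$ and $Q_8$ factorize in the same way as $Q_4$
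and $Q_6$. The operators $Q_9$ and $Q_7$ go in $R_\pm$ with $Q_3$ and $Q_5$. Their
coefficients are suppressed by $\alpha_{em}$ instead of $1/N^2$, but this does not
change the size of $R_\pm$, since $|C_9|\simeq0.010$, $C_3\simeq0.014$ and $C_7$
is negligible.

It remains to evaluate the factorized terms. In emission, $Q_4$ and $Q_{10}$ have
the same matrix element as $Q_1^u$. The densities in $Q_6$ and $Q_8$ cannot create
a vector meson, and for a kaon the equations of motion relate them to the
currents. Hence
\begin{equation}
e_+=C_4+C_{10},\qquad e_-=C_4+C_{10}-r_\chi^K(C_6+C_8),
\end{equation}
with $r_\chi^K=2m_K^2/[m_b(m_s+m_u)]$. In annihilation, the $B$ is absorbed either
by a pseudoscalar density or by an axial current, whose matrix element is
proportional to $p_B^\mu$. The final state has $J^P=0^-$. It is therefore created
by $\bar s\,i\gamma_5d$ or by
$\partial_\mu(\bar s\gamma^\mu\gamma_5d)=(m_s+m_d)\,\bar s\,i\gamma_5d$. Both
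give the second term of eq.~(\ref{eq:P}), which completes the derivation.

\subsubsection*{The selection rule}

The time-like form factor in eq.~(\ref{eq:P}) is complex and unknown. It contains
the dominant end-point divergence that is parameterized in
refs.~\cite{bbns,bn}. We do not need to evaluate it.

Charge conjugation $C$ sends $\bar q\gamma^\mu q'$ to $-\bar q'\gamma^\mu q$ and
$\bar q\gamma^\mu\gamma_5q'$ to $+\bar q'\gamma^\mu\gamma_5q$. By
eq.~(\ref{eq:phase}),
\begin{equation}
C|P_{q\bar q'}\rangle=|P_{q'\bar q}\rangle,\qquad
C|V_{q\bar q'}\rangle=-|V_{q'\bar q}\rangle .
\end{equation}
Let $U$ interchange $d$ and $s$. The product $UC$ is a symmetry of QCD for
$m_d=m_s$. It leaves the vacuum and $\bar s\,i\gamma_5d$ invariant, while
\begin{equation}
f_+=V_{s\bar u}P_{u\bar d}\ \xrightarrow{\ C\ }\ -V_{u\bar s}P_{d\bar u}\
\xrightarrow{\ U\ }\ -V_{u\bar d}P_{s\bar u}=-f_- .
\end{equation}
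It follows that
\begin{equation}
\langle f_+|\bar s\,i\gamma_5d|0\rangle+\langle f_-|\bar s\,i\gamma_5d|0\rangle=0 .
\label{eq:rule}
\end{equation}
Adding the two amplitudes (\ref{eq:P}) gives eq.~(\ref{eq:main}). U-spin has been
applied only to the form factor in eq.~(\ref{eq:rule}), and not to $F_\pm$ or
$L_\pm$.

We define the exotic and the ordinary amplitudes by
\begin{equation}
p_X=\frac{P_++P_-}{|T_+|+|T_-|},\qquad p_O=\frac{P_+-P_-}{|T_+|+|T_-|}.
\end{equation}
Since the emission term is real, to the stated accuracy
\begin{equation}
{\rm Im}\,p_X=\frac{{\rm Im}\,(L_++L_-)}{|T_+|+|T_-|}.
\label{eq:im}
\end{equation}

For $\bar B^0\to\rho^\mp\pi^\pm$ and $\bar B_s\to K^*\bar K,\ \bar K^*K$, the two
final states are interchanged by $C$ alone. The state $f_++f_-$ then has
$J^{PC}=0^{--}$. All flavour-diagonal axial currents and pseudoscalar densities
are even under $C$, so factorized annihilation cancels exactly, for any quark
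masses. These decays, however, also admit a flavour-singlet annihilation with a
single quark line. It involves $C_1$, $C_4$ and $C_6$, so the remainder is of
relative order $1/N$. For this reason we take $K^*\pi$ and $K\rho$ for the main
determination and use the other modes as checks.

The state $K^-\pi^+$ is mapped onto itself by $UC$, with a plus sign. This is why
the separation cannot be made in $B\to K\pi$.

\subsubsection*{Amplitudes from rates and asymmetries}

We normalize the amplitudes so that their squares are branching ratios in units
of $10^{-6}$. For each decay we set
\begin{equation}
\frac{\lambda_u}{-\lambda_t}=\epsilon\,e^{-i\gamma'},\qquad
a=|\lambda_uT|,\qquad z=|\lambda_t|\,P\,e^{-i\theta},\qquad\theta=\arg T .
\end{equation}
Up to an overall phase, the $\bar B^0$ and $B^0$ amplitudes are
$a\,e^{\mp i\gamma'}+z$. The CP-averaged branching ratio and the asymmetry
($\bar B^0$ minus $B^0$) obey
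\begin{equation}
BR=a^2+2a\cos\gamma'\,{\rm Re}\,z+|z|^2,\qquad
BR\cdot A_{CP}=-2a\sin\gamma'\,{\rm Im}\,z .
\end{equation}
The solution is
\begin{align}
{\rm Im}\,z&=-\frac{BR\cdot A_{CP}}{2a\sin\gamma'},\nonumber\\
{\rm Re}\,z&=-a\cos\gamma'\pm\sqrt{BR-a^2\sin^2\gamma'-({\rm Im}\,z)^2}.
\label{eq:z}
\end{align}
Individual penguin amplitudes were extracted in a similar way in
refs.~\cite{bn,nnlo}. If $\theta_\pm=\bar\theta\pm\Delta\theta/2$, we have
\begin{equation}
p_X=e^{i\bar\theta}\Big(\hat p_X\cos\frac{\Delta\theta}{2}
+i\,\hat p_O\sin\frac{\Delta\theta}{2}\Big),\qquad
\hat p_{X,O}=\epsilon\,\frac{z_+\pm z_-}{a_++a_-}.
\label{eq:pX}
\end{equation}
A common tree phase only rotates $p_X$. By eq.~(\ref{eq:T}), the phases come from
$1/N^2$ terms and from the ratio of the GIM penguin to the tree. We set them to
zero in the central values and include $\Delta\theta$ in the error.

\begin{table}[t]
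\centering
\begin{tabular}{|c|c|c|c|}
\hline
$BR(K^{*+}\pi^-)$ & $7.5\pm0.4$ & $A_{CP}(K^{*+}\pi^-)$ & $-0.27\pm0.04$\\
$BR(K^+\rho^-)$ & $7.0\pm0.9$ & $A_{CP}(K^+\rho^-)$ & $0.20\pm0.11$\\
$BR(K^+\pi^-)$ & $20.0\pm0.4$ & $A_{CP}(K^+\pi^-)$ & $-0.083\pm0.003$\\
$BR(K^{*0}\pi^+)$ & $10.1\pm0.8$ & $BR(K^0\pi^+)$ & $23.9\pm0.6$\\ \hline
$BR_{\rho\pi}$ & $23.0\pm2.3$ & $A_{\rho\pi}$ & $-0.11\pm0.03$\\
$C_{\rho\pi}$ & $-0.03\pm0.07$ & $\Delta C$ & $0.27\pm0.06$\\
$S_{\rho\pi}$ & $0.05\pm0.07$ & $\Delta S$ & $0.01\pm0.08$\\ \hline
$\gamma$ & $(65.7\pm3.0)^\circ$ & $\beta$ & $22.6^\circ$\\
$|V_{us}/V_{ud}|$ & $0.231$ & $f_K/f_\pi$ & $1.193$\\
$f_{K^*}/f_\rho$ & $0.96\pm0.04$ & $f_K/f_\rho$ & $0.731\pm0.017$\\ \hline
\end{tabular}
\caption{\it Inputs, from refs.~\cite{pdg,bsz}. The $BR$s are in units of
$10^{-6}$. The averages do not include the new Belle~II
analysis~\cite{belle2}.}
\label{tab:in}
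\end{table}

The inputs are listed in table~\ref{tab:in}. They give $\epsilon=0.0203$ and
$\gamma'=64.6^\circ$. All numbers below follow from the closed formulae, with
errors propagated linearly and the inputs treated as uncorrelated.

We take the tree amplitudes from $\bar B^0\to\rho^-\pi^+$ (label $+$) and
$\bar B^0\to\pi^-\rho^+$ (label $-$). In terms of the usual time-dependent
parameters, their CP-averaged branching ratios $\tau_\pm^2$ and the products
$\Delta_\pm=BR\cdot A_{CP}$ are
\begin{align}
\tau_\pm^2&=\tfrac12BR_{\rho\pi}\,[\,1\pm(\Delta C+A_{\rho\pi}C_{\rho\pi})\,],
\nonumber\\
\Delta_\pm&=-\tfrac12BR_{\rho\pi}\,[\,C_{\rho\pi}+A_{\rho\pi}\Delta C\pm A_{\rho\pi}\,].
\end{align}
Numerically $\tau_+=3.83$, $\tau_-=2.89$, $\Delta_+=1.95$ and $\Delta_-=-0.58$. By
eq.~(\ref{eq:T}),
\begin{equation}
(a_+,\ a_-,\ a_{K\pi})=\left|\frac{V_{us}}{V_{ud}}\right|
\left(\frac{f_{K^*}}{f_\rho}\,\tau_+,\ \ \frac{f_K}{f_\pi}\,\tau_-,\ \
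\frac{f_K}{f_\rho}\,\tau_+\right).
\label{eq:a}
\end{equation}
The normalization of the form factors and $|V_{ub}|$ are not needed here. Penguin
terms in $\tau_\pm$, phase space and the slopes of the form factors are effects
of about $2\%$ or less, and we neglect them.

The signs in eq.~(\ref{eq:z}) are fixed by other data. By isospin, $|z_+|^2$ must
be close to $BR(K^{*0}\pi^+)$ divided by the lifetime ratio $1.076$, that is to
$9.4\pm0.7$. The lower sign gives $8.7$ and the upper one $5.4$, so we take the
lower. For $K\pi$ the same comparison is $22.2\pm0.6$ against $22.1$ and $17.4$,
and again selects the lower sign.

For $K\rho$ we use the angle $\alpha_{\rm eff}$ of ref.~\cite{gz}. It is a quarter
of the sum of the two angles whose sines are
$(S_{\rho\pi}\pm\Delta S)/[1-(C_{\rho\pi}\pm\Delta C)^2]^{1/2}$. For small tree
phases both angles are near $180^\circ$, and
$\alpha_{\rm eff}=(88.5\pm2.1)^\circ$. With $p=P/T$, the $b\to d$ amplitudes of
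$\bar B^0$ and $B^0$ are proportional to
\begin{equation}
1+\frac{\kappa\,p}{\sin\alpha}\,e^{\mp i\alpha},\qquad
\kappa=\frac{\sin\alpha\sin\gamma}{\sin\beta}=2.37,
\label{eq:bd}
\end{equation}
where $\alpha=180^\circ-\beta-\gamma$. To first order in $p$,
\begin{equation}
\alpha_{\rm eff}-\alpha=-\frac{\kappa}{2}\,{\rm Re}\,(p_++p_-).
\end{equation}
The measured value is $(-3.2\pm3.7)^\circ$. Taking $p_\pm$ from the $b\to s$
decays, the upper sign for $K\rho$ gives $+0.8^\circ$ and the lower one
$+9.0^\circ$. We take the upper sign; the lower one is disfavoured by $3.3$
standard deviations. The imaginary parts, and hence eq.~(\ref{eq:im}), do not
depend on any of these choices.

\begin{table}[t]
\centering
\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $a$ & $z$ & ${\rm Re}\,p$ & ${\rm Im}\,p$ & $p^{(0)}$\\ \hline
$K^*\pi$ & $0.85$ & $-2.64+1.32i$ & $-0.063\pm0.004$ & $0.032\pm0.007$ & $-0.029-0.004i$\\
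$K\rho$ & $0.80$ & $2.01-0.97i$ & $0.051\pm0.008$ & $-0.025\pm0.014$ & $0.035-0.001i$\\
$K\pi$ & $0.65$ & $-4.48+1.42i$ & $-0.141\pm0.007$ & $0.045\pm0.006$ & $-0.095-0.013i$\\ \hline
$X$ & $1.65$ & $-0.63+0.35i$ & $-0.008\pm0.004$ & $0.004\pm0.007$ & $0.002-0.003i$\\
$O$ & $1.65$ & $-4.65+2.29i$ & $-0.057\pm0.005$ & $0.028\pm0.008$ & $-0.032-0.002i$\\ \hline
\end{tabular}
\caption{\it Penguin-to-tree ratios $p=\epsilon z/a$, with experimental errors.
The rows $X$ and $O$ use $a_++a_-$ and $z_+\pm z_-$. The last column is the
prediction of factorization without annihilation or non-perturbative loops.}
\label{tab:out}
\end{table}

\subsubsection*{Charming penguins in the exotic channel}

The results are given in table~\ref{tab:out}. The experimental error on $p_X$ is
dominated by $A_{CP}(K^+\rho^-)$.

The perturbative values in the last column are $p^{(0)}=a_4^c\pm r_\chi a_6^c$,
with the minus sign for $K\rho$~\cite{bn} and the tree coefficient $a_1\simeq1.0$.
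We use the two-loop value $a_4^c=-0.030-0.007i$~\cite{nnlo} for all three decays,
with an error of $0.005$ on each component. For the scalar penguin we evaluate
the one-loop expressions of ref.~\cite{bn} with asymptotic distribution
amplitudes, $\mu=m_b$, $m_c/m_b=0.31$, $r_\chi^K=1.45$ and $r_\chi^{K^*}=0.31$.
This gives $r_\chi^Ka_6^c=-0.065-0.006i$ and $r_\chi^{K^*}a_6^c=0.001+0.003i$. We
assign an error of $0.012$ to each component of the former for the missing higher
orders. The resulting error on $p_X^{(0)}$ is $0.008$. Electroweak terms, of
about $0.002$, are omitted from $p^{(0)}$.

The differences $\delta=p-p^{(0)}$ in the two channels open to annihilation are
\begin{equation}
\delta_O\simeq-0.025+0.030i,\qquad\delta_{K\pi}\simeq-0.046+0.058i .
\label{eq:delta}
\end{equation}
The second, of modulus $0.074$, is the parameter $\tilde P_1$ of
ref.~\cite{strike} in our normalization.

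Four effects limit the interpretation of $p_X$. We assign them the sizes
suggested by their order; these are estimates, not bounds.
\begin{itemize}
\item A U-spin breaking difference of $30\%$ between the two terms of
eq.~(\ref{eq:rule}) gives $0.15\,|\delta_O|=0.006$, if all of $\delta_O$ is
annihilation.
\item Independent remainders $R_\pm$ of relative size $1/9$ give $0.005$.
\item A phase $\Delta\theta=1/9$ in eq.~(\ref{eq:pX}) gives $|p_O|/18=0.004$.
\item Independent errors of $10\%$ on $a_\pm$, from the transfer in
eq.~(\ref{eq:a}), give $0.002$.
\end{itemize}
Their sum in quadrature is $0.009$, which we apply to both components of $p_X$.
From eq.~(\ref{eq:im}), with no perturbative input for the loops,
\begin{equation}
\frac{{\rm Im}\,(L_++L_-)}{|T_+|+|T_-|}=0.004\pm0.007_{\rm exp}\pm0.009_{\rm th}.
\label{eq:res1}
\end{equation}
Subtracting $p_X^{(0)}$ removes the emission term and the perturbative part of
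the loops. With all errors combined, the non-perturbative loop amplitude is
\begin{equation}
\delta_X=(-0.010\pm0.012)+i\,(0.007\pm0.014).
\label{eq:res2}
\end{equation}
It is compatible with zero, and its error is about a fifth of $|\delta_{K\pi}|$.
This limits the charming penguin in the exotic channel, unless it cancels against
non-perturbative parts of the other terms in $L_\pm$.

The $\rho\pi$ asymmetries provide a check in which U-spin plays no role. From
eq.~(\ref{eq:bd}), $\Delta_\pm=2\kappa\,\tau_\pm^2\,{\rm Im}\,p_\pm$ to first
order, so that
\begin{equation}
{\rm Im}\,p_{X,O}=\frac{\Delta_+/\tau_+\pm\Delta_-/\tau_-}{2\kappa\,(\tau_++\tau_-)} .
\end{equation}
With experimental errors only, we obtain
\begin{equation}
{\rm Im}\,p_X=0.010\pm0.015,\qquad{\rm Im}\,p_O=0.022\pm0.007 .
\end{equation}
Both agree with table~\ref{tab:out}. The ordinary channel has an absorptive part
more than three experimental standard deviations from zero in the $b\to s$ and
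$b\to d$ data separately. Neither shows one in the exotic channel.

\subsubsection*{Charming penguins in $B\to K\pi$}

Suppose now that the non-perturbative loop amplitude equals $c\,T$, with the same
complex $c$ in the three decays. This holds if the loop emits the strange meson
at leading twist, as in ref.~\cite{chay}, if the $K$ and the longitudinal $K^*$
have the same distribution amplitude, and if the recoiling meson enters only
through its form factor. It is a hypothesis, and does not follow from the
large-$N$ argument.

Under this hypothesis $c=\delta_X$, whatever the annihilation amplitudes are. The
component of $c$ along $\delta_{K\pi}$ is $0.012\pm0.013$, and the share of
charming penguins in $\tilde P_1$ is
\begin{equation}
{\rm Re}\,\frac{c}{\delta_{K\pi}}=0.16\pm0.18 .
\end{equation}

There are two ways to evade this conclusion. The loop amplitude could change sign
when the recoiling pion is replaced by a $\rho$. Or it could have a twist-three
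part $c'$ for an emitted kaon. In that case it contributes $c+c'$ to
$\delta_{K\pi}$ and $c-0.48\,c'$ to $\delta_X$, and it can be large if
$c'\simeq2c$. In both cases $L_-\simeq-L_+$. No symmetry requires this of the
loops, whereas annihilation satisfies it automatically.

The annihilation interpretation passes a further, model-dependent check. In the
${\cal O}(\alpha_s)$ expressions of ref.~\cite{bn}, the dominant annihilation term
for $PV$ is half that for $PP$ when the twist-three amplitude of the vector meson
is neglected. The central values in eq.~(\ref{eq:delta}) give
$|\delta_O/\delta_{K\pi}|\simeq0.5$, with both phases near $130^\circ$.

\subsubsection*{The lifetime in $B_s\to K^{*0}\bar K^0$}

The exotic amplitude can also be measured without tagging and without any tree
amplitude. Take $f_+=\bar K^{*0}K^0$ and $f_-=\bar K^0K^{*0}$ in $\bar B_s$
decay. Up to terms of order $\epsilon$, the weak phases of mixing and decay
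cancel, so CP is conserved. The final states have negative parity and
$Cf_\pm=-f_\mp$. Hence $f_++f_-$ is CP even and comes from the light eigenstate,
while $f_+-f_-$ is CP odd and comes from the heavy one. The untagged
rate~\cite{untagged}, summed over the two final states, is
\begin{equation}
\Gamma(t)\ \propto\ |P_++P_-|^2\,e^{-\Gamma_Lt}+|P_+-P_-|^2\,e^{-\Gamma_Ht}.
\end{equation}
Factorized annihilation feeds only the long-lived component, for any quark
masses. The effective lifetime measures
\begin{equation}
A_{\Delta\Gamma}=\frac{|p_O|^2-|p_X|^2}{|p_O|^2+|p_X|^2}.
\end{equation}
If we transfer the central values of table~\ref{tab:out} by $SU(3)$, we find
$A_{\Delta\Gamma}=0.96$. It remains above $0.6$ for $|p_X|<0.03$. An exotic
amplitude as large as $\delta_{K\pi}$ would instead give
$A_{\Delta\Gamma}\simeq-0.1$. The flavour-singlet annihilation of relative order
$1/N$ also contributes here. It is the dominant mechanism for $B_s\to\rho\pi$,
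whose rate can be used to limit it.

\section*{Conclusion}

We have shown that annihilation drops out of the sum of the $K^*\pi$ and $K\rho$
penguin amplitudes to all orders in $\Lambda_{QCD}/m_b$, up to U-spin breaking and
$1/N^2$ corrections. This allows one component of the quark-loop amplitude,
charming penguins included, to be measured with the annihilation form factor left
arbitrary. Its non-perturbative part, eq.~(\ref{eq:res2}), is compatible with zero
and well below the correction required in $B\to K\pi$. The large strong phase is
found in the combination that annihilation can reach. In that combination, and in
$B\to K\pi$, the two mechanisms still cannot be separated without a further
hypothesis. If charming penguins are universal and of leading twist, they provide
only a minor part of $\tilde P_1$. A better measurement of $A_{CP}(K^+\rho^-)$ and
a measurement of the lifetime in $B_s\to K^{*0}\bar K^0$ would test this picture.

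\begin{thebibliography}{99}
\bibitem{strike} M.~Ciuchini, E.~Franco, G.~Martinelli, M.~Pierini and
L.~Silvestrini, Phys.\ Lett.\ B515 (2001) 33 [hep-ph/0104126].
\bibitem{charming} M.~Ciuchini, E.~Franco, G.~Martinelli and L.~Silvestrini,
Nucl.\ Phys.\ B501 (1997) 271.
\bibitem{keum} Y.-Y.~Keum, H.-n.~Li and A.~I.~Sanda, Phys.\ Lett.\ B504 (2001) 6.
\bibitem{bbns} M.~Beneke, G.~Buchalla, M.~Neubert and C.~T.~Sachrajda,
Nucl.\ Phys.\ B606 (2001) 245.
\bibitem{bprs} C.~W.~Bauer, D.~Pirjol, I.~Z.~Rothstein and I.~W.~Stewart,
Phys.\ Rev.\ D70 (2004) 054015 [hep-ph/0401188].
\bibitem{duality} M.~Beneke, G.~Buchalla, M.~Neubert and C.~T.~Sachrajda,
Eur.\ Phys.\ J.\ C61 (2009) 439 [arXiv:0902.4446].
\bibitem{kmm} A.~Khodjamirian, T.~Mannel and B.~Meli\'c,
Phys.\ Lett.\ B571 (2003) 75.
\bibitem{nnlo} G.~Bell, M.~Beneke, T.~Huber and X.-Q.~Li, Phys.\ Lett.\ B750
(2015) 348; JHEP 04 (2020) 055 [arXiv:2002.03262].
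\bibitem{wang} W.~Wang, Y.-M.~Wang, D.-S.~Yang and C.-D.~L\"u,
Phys.\ Rev.\ D78 (2008) 034011 [arXiv:0801.3123].
\bibitem{bn} M.~Beneke and M.~Neubert, Nucl.\ Phys.\ B675 (2003) 333.
\bibitem{bobeth} C.~Bobeth, M.~Gorbahn and S.~Vickers,
Eur.\ Phys.\ J.\ C75 (2015) 340 [arXiv:1409.3252].
\bibitem{aleksan} R.~Aleksan, P.-F.~Giraud, V.~Mor\'enas, O.~P\`ene and
A.~S.~Safir, Phys.\ Rev.\ D67 (2003) 094019 [hep-ph/0301165].
\bibitem{fang} W.-S.~Fang, T.~Huber, X.-Q.~Li, E.~Malami and
G.~Tetlalmatzi-Xolocotzi, arXiv:2604.19612.
\bibitem{lipkin} H.~J.~Lipkin, Phys.\ Rev.\ Lett.\ 46 (1981) 1307;
Phys.\ Lett.\ B415 (1997) 186.
\bibitem{chiang} C.-W.~Chiang, M.~Gronau, Z.~Luo, J.~L.~Rosner and D.~A.~Suprun,
Phys.\ Rev.\ D69 (2004) 034001.
\bibitem{power} \emph{Power corrections in charmless $B$ decays},
hep-ph/0403213.
\bibitem{largeN} G.~'t~Hooft, Nucl.\ Phys.\ B72 (1974) 461; A.~J.~Buras,
J.-M.~G\'erard and R.~R\"uckl, Nucl.\ Phys.\ B268 (1986) 16.
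\bibitem{bs} A.~J.~Buras and L.~Silvestrini, Nucl.\ Phys.\ B569 (2000) 3.
\bibitem{pdg} S.~Navas et al.\ (Particle Data Group), Phys.\ Rev.\ D110 (2024)
030001; Heavy Flavor Averaging Group, arXiv:2411.18639.
\bibitem{bsz} A.~Bharucha, D.~M.~Straub and R.~Zwicky, JHEP 08 (2016) 098.
\bibitem{belle2} Belle~II Collaboration, arXiv:2612.22334.
\bibitem{gz} M.~Gronau and J.~Zupan, Phys.\ Rev.\ D70 (2004) 074031.
\bibitem{chay} J.~Chay, C.~Kim, A.~K.~Leibovich and J.~Zupan,
Phys.\ Rev.\ D74 (2006) 074022 [hep-ph/0607004].
\bibitem{untagged} I.~Dunietz, Phys.\ Rev.\ D52 (1995) 3048; R.~Fleischer and
R.~Knegjens, Eur.\ Phys.\ J.\ C71 (2011) 1789.
\end{thebibliography}

\end{document}
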